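\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}

\makeatletter \@addtoreset{equation}{section} \makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathcal{N}_n}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{A short proof of the central limit theorem for the eigenvalue number in multi-cut $\beta$-models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Shcherbina's central limit theorem for the number of eigenvalues in a fixed bulk
interval for $\beta$-models with $\beta=1,2,4$ and multi-cut support, including the convergence of the Laplace
transform. The same argument covers all $\beta>0$ and real analytic potentials. It uses integration by parts and
a variance bound for Lipschitz linear statistics, valid for an arbitrary weight, which we derive from the FKG
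inequality.
\end{abstract}

\section{Introduction and main results}\label{s:1}

For $\beta>0$, the $\beta$-model with potential $V$ is the probability density on $\mathbb{R}^n$
\begin{equation}\label{p}
p_{n,\beta}(\lambda_1,\dots,\lambda_n)=Q_{n,\beta}^{-1}\prod_{i=1}^n e^{-n\beta V(\lambda_i)/2}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta .
\end{equation}
We write $E\{\dots\}$ for the corresponding expectation and $\N[h]=\sum_{j}h(\lambda_j)$ for the linear
eigenvalue statistic of a function $h$. The potential is subject to the following condition.

\medskip\noindent\textit{C1. $V$ is real analytic on $\mathbb{R}$, and $V(\lambda)\ge 2(1+\epsilon)\log(1+|\lambda|)$
for some $\epsilon>0$ and all large $|\lambda|$.}

\medskip
We need two classical facts about the global regime (see \cite{BPS:95}, \cite[Theorem 2.2]{PS:08},
\cite[Chapter 11]{PS:11}). There is a continuous probability density $\rho$ with compact support $\sigma$,
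the equilibrium density, such that for every bounded continuous $h$
\begin{equation}\label{LLN}
n^{-1}\N[h]\to\int h(\lambda)\rho(\lambda)d\lambda\quad\hbox{in probability}.
\end{equation}
Moreover, there are $L,c>0$ such that $\sigma\subset(-L,L)$ and, for large $n$,
\begin{equation}\label{conf}
\mathrm{Prob}\{\max_j|\lambda_j|>L\}\le e^{-cn}.
\end{equation}

Our subject is the number $\N[1_\Delta]$ of eigenvalues in a fixed interval $\Delta=[a,b]$, $a<b$. Following
\cite{S:15}, we describe its fluctuations by the characteristic functional
\begin{equation}\label{Phi}
\hat\Phi_{n,\beta}(x)=E\Big\{e^{x_n(\N[1_\Delta]-E\{\N[1_\Delta]\})}\Big\},\qquad x_n=x\pi\log^{-1/2}n,\quad x\in\mathbb{R}.
\end{equation}

The central limit theorem (CLT) for the eigenvalue number goes back to Costin and Lebowitz \cite{CL:95}; see
\cite{So:00} for determinantal processes and \cite{Ki:08} for the circular and Jacobi $\beta$-ensembles.
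Shcherbina \cite{S:15} proved that $\log\hat\Phi_{n,\beta}(x)\to x^2/\beta$ for $\beta=1,2,4$ and generic polynomial
potentials with any number of cuts. That proof starts from the Fredholm determinants of \cite{TW:98} and the finite
rank formula of \cite{Wi:99}. It then relies on two deep results: the Riemann--Hilbert asymptotics of orthogonal
polynomials \cite{DKMVZ:99}, and the uniform bound on the coefficients of the finite rank term, obtained in
\cite{S:11} from an expansion of the partition function.

Bourgade, Mody and Pain \cite{BMP:22} later proved the CLT for every $\beta>0$ in the one-cut case, by means of
the hierarchy of loop equations and an optimal local law for all moments. In the multi-cut case, full
Fisher--Hartwig asymptotics are known for $\beta=2$ \cite{CFWW:21}, while for general $\beta$ there are results on smooth
statistics \cite{S:13} and on rigidity \cite{Li:16}. Very recently Nikeghbali \cite{Ni:26} showed that, for all $\beta$ and
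general weights, the number of eigenvalues above a level is distributed as a sum of independent Bernoulli variables.
This gives a Gaussian limit whenever the variance diverges, but the variance has to be found separately.

We prove the result of \cite{S:15} without using any of these theorems. The only assumption on the interval is the
following one.

\medskip\noindent\textit{C2. The endpoints of $\Delta$ lie in the bulk, i.e., $\rho(a)>0$ and $\rho(b)>0$.}

\begin{theorem}\label{t:1}
Let $\beta>0$ and let conditions C1, C2 hold. Then for every real $x$
\[
\lim_{n\to\infty}\log\hat\Phi_{n,\beta}(x)=x^2/\beta .
\]
\end{theorem}

\begin{remark}
For $\beta=2,1,4$ the limits are $x^2/2$, $x^2$, $x^2/4$, as in Theorems 1, 2, 3 of \cite{S:15}. The hypotheses made
there for $\beta=1,4$ (polynomial $V$, generic $\rho$, and $\Delta$ in the interior of $\sigma$) imply C1 and C2. For
$\beta=2$ the theorem of \cite{S:15} is printed for real analytic $V$ without the genericity assumption. Its proof uses
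the bulk asymptotics of the reproducing kernel at $a$ and $b$, which require C2, and we read the statement in this sense.
If an endpoint is an interior zero of $\rho$, one expects a different constant, and we make no claim about that case.
\end{remark}

The usual obstacle in the multi-cut case is that the loop equation does not determine how many eigenvalues lie in each
cut, so that even smooth statistics are hard to control. The next theorem removes this obstacle, because it holds for
every weight.

\begin{theorem}\label{t:2}
Let $\beta>0$, $n\ge1$, and let $w$ be any positive continuous function on $[-L,L]$. For the probability density on
$[-L,L]^n$ proportional to $\prod_i w(\lambda_i)\prod_{i<j}|\lambda_i-\lambda_j|^\beta$ and any real Lipschitz function $h$,
\[
\Var\{\N[h]\}\le 8\beta^{-2}(e^\beta-1)L^2\|h'\|_\infty^2 .
\]
\end{theorem}

For generic polynomial potentials and $\beta=1,2,4$, a bound of this type is part of \cite[Theorem 2]{S:11}. We deduce
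Theorem \ref{t:2} from the FKG inequality \cite{FKG:71}, in the following form (see \cite{KR:80}). If a probability density $p$
on $[-L,L]^n$ satisfies
\begin{equation}\label{FKG}
p(\bar\lambda\vee\bar\mu)\,p(\bar\lambda\wedge\bar\mu)\ge p(\bar\lambda)\,p(\bar\mu),
\end{equation}
where $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum, then any two bounded functions which are
nondecreasing in each coordinate have nonnegative covariance. This inequality and (\ref{LLN}), (\ref{conf}) are the only
results that we quote, apart from textbook complex analysis.

Several ideas below come from earlier work. Computing a Laplace transform from the loop equation of a tilted measure is
Johansson's method \cite{Jo:98}. From \cite{BMP:22}, which builds on \cite{LS:18}, we take the idea of testing the loop
equation against its own quadratic expression, and that of smoothing just above the microscopic scale. Here the second
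moment suffices, and the spectral edges play no role. That ordered eigenvalues satisfy (\ref{FKG}) is known, see
\cite{KR:80,BKM:24}. Liu and Zhang \cite{LZ:26} combine this property with loop equations, and with a comparison in the presence of
fixed particles, to study gap probabilities of classical ensembles. The reduction of Lipschitz statistics to the
sum of the coordinates follows Newman \cite{Ne:80}. What we add is Theorem \ref{t:2}, proved by comparing $n$ particles with
$n+1$, and its use in place of all multi-cut analysis.

\section{Proofs}\label{s:2}

\textit{Proof of Theorem \ref{t:2}.} Arrange the points in increasing order. Their density becomes proportional to
$\prod_i w(\lambda_i)\prod_{i<j}(\lambda_j-\lambda_i)_+^\beta$, and each factor satisfies (\ref{FKG}). Indeed, for
$\lambda<\lambda'$ and $\mu<\mu'$ we have
\[
(\mu-\lambda)_+(\mu'-\lambda')_+\ge(\mu'-\lambda)_+(\mu-\lambda')_+ ,
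\]
since the r.h.s. vanishes unless $\mu>\lambda'$, and then the difference is $(\lambda'-\lambda)(\mu'-\mu)$. Thus the FKG
inequality applies, whatever the weight is.

Put $S=\sum_i\lambda_i$ and assume that $\|h'\|_\infty\le1$. Both $S+\N[h]$ and $S-\N[h]$ are nondecreasing, and their
covariance equals $\Var\{S\}-\Var\{\N[h]\}$. Hence it suffices to bound $\Var\{S\}$.

Let $\langle\dots\rangle_u$ be the expectation for $n$ ordered points with the weight $w(\lambda)e^{u\lambda}$, and set
$\kappa=\beta/(2L)$. Consider also $n+1$ points with the weight $w$, and let $A$ be the expectation of their sum. Given the
smallest of them, $\lambda_*$, the other $n$ points have the law $\langle\dots\rangle_\kappa$ reweighted by
\[
G=\prod_{i=1}^n(\lambda_i-\lambda_*)_+^\beta e^{-\kappa\lambda_i}.
\]
This function is nondecreasing, because $\beta/(\lambda-\lambda_*)\ge\kappa$ for $\lambda_*<\lambda\le L$. By the FKG inequality,
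$\langle SG\rangle_\kappa/\langle G\rangle_\kappa\ge\langle S\rangle_\kappa$, and so $A\ge\langle S\rangle_\kappa-L$.
Conditioning on the largest point gives in the same way $A\le\langle S\rangle_{-\kappa}+L$. Therefore
\[
\langle S\rangle_\kappa-\langle S\rangle_{-\kappa}\le 2L .
\]
The convex function $\psi(u)=\log\langle e^{u(S-\langle S\rangle_0)}\rangle_0$ has the derivative
$\langle S\rangle_u-\langle S\rangle_0$. It follows that $|\psi'|\le2L$ on $[-\kappa,\kappa]$ and
$\psi(\pm\kappa)\le2L\kappa=\beta$. We conclude that
\[
1+\tfrac12\kappa^2\Var\{S\}\le\big\langle\cosh\big(\kappa(S-\langle S\rangle_0)\big)\big\rangle_0\le e^\beta .
\]

$\square$

\bigskip

\textit{Proof of Theorem \ref{t:1}.} Since $0\le\N[1_\Delta]\le n$ and $x_n\to0$, the bound (\ref{conf}) shows that conditioning
on $\max_j|\lambda_j|\le L$ changes $\log\hat\Phi_{n,\beta}(x)$ by $o(1)$ and preserves (\ref{LLN}). From now on we work with
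the conditioned measure.

Below $\alpha$ stands for either endpoint $a$, $b$, and $\varepsilon_a=1$, $\varepsilon_b=-1$. We smooth the indicator on the
scale $\eta=n^{-1}\log^{1/4}n$, setting
\[
f(\lambda)=\sum_\alpha\varepsilon_\alpha\int_{-\infty}^{(\lambda-\alpha)/\eta}\varphi_\alpha(v)dv,
\]
where $\varphi_a,\varphi_b$ are fixed continuous probability densities supported in $[-1,1]$. If they are supported in
$[-1,0]$ and $[0,1]$ respectively, we get a function $f_+\ge1_\Delta$. The opposite choice gives $f_-\le1_\Delta$. Let $f$ be
either of these two functions. For large $n$ we have $0\le f\le1$ and
\begin{equation}\label{chi}
|f-1_\Delta|+\eta|f'|\le C\chi,\qquad \chi(\lambda):=\sum_\alpha\frac{\eta^2}{(\lambda-\alpha)^2+\eta^2}.
\end{equation}
For $|t|\le|x_n|$ introduce the tilted expectation and the shift of the mean,
\[
E_t\{\dots\}=\frac{E\{(\dots)e^{t\N[f]}\}}{E\{e^{t\N[f]}\}},\qquad D(t)=E_t\{\N[f]\}-E_0\{\N[f]\},
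\]
and write $\|X\|=(E_t\{|X|^2\})^{1/2}$. All estimates below hold for large $n$, uniformly in $|t|\le|x_n|$. We have
\begin{equation}\label{logL}
\log E\Big\{e^{x_n(\N[f]-E\{\N[f]\})}\Big\}=\int_0^{x_n}D(t)dt,
\end{equation}
so our task is to find $D(t)$ up to $o(\log^{1/2}n)$.

Theorem \ref{t:2} applies to $E_t$, with $w=e^{-n\beta V/2+tf}$. The derivative of $E_t\{\N[h]\}$ in $t$ is the covariance of
$\N[h]$ and $\N[f]$, and $D'(t)$ is the variance of $\N[f]$. Hence, by the Schwarz inequality, for any real or complex
Lipschitz function $h$
\begin{equation}\label{resp}
\big|E_t\{\N[h]\}-E_0\{\N[h]\}\big|\le C\|h'\|_\infty\Big|\int_0^t\sqrt{D'(u)}\,du\Big|\le C\|h'\|_\infty\sqrt{tD(t)}.
\end{equation}

Let $B$ be the union of the two discs $|z-\alpha|\le2\delta$. Here $\delta>0$ is a constant so small that the discs are
disjoint, do not contain $\pm L$, and lie in the domain of analyticity of $V$. Put $y=\Im z$ and
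$\Omega=\{z\in B:y\ge1/n\}$, and define
\begin{gather*}
g_n(z)=\frac1n\sum_{j}\frac1{\lambda_j-z},\qquad R(z)=\frac1n\N[h_z],\qquad U(z)=g_n^2(z)+V'(z)g_n(z)+R(z),\\
h_z(\lambda)=\frac{V'(\lambda)-V'(z)}{\lambda-z}+\frac{1-(\lambda+z)V'(\lambda)}{L^2-z^2}.
\end{gather*}
The function $h_z(\lambda)$ is analytic in $z\in B$, and it is bounded together with its first derivatives on
$B\times[-L,L]$. We use two lemmas, which are proved after the theorem.

\begin{lemma}\label{l:1}
For $z\in\Omega$ we have $\|g_n(z)\|\le C$ and $\|U(z)\|\le C/(ny)$.
\end{lemma}

\begin{lemma}\label{l:2}
If the constant $\delta$ is small enough, then
\[
n\int_\eta^\delta\big(E_t\{g_n(\alpha+iy)\}-E_0\{g_n(\alpha+iy)\}\big)dy
=\varepsilon_\alpha\frac{t\log n}{\pi\beta}+o(\log^{1/2}n)+O\big(\sqrt{tD(t)}\big).
\]
\end{lemma}

Since $\N[\chi]=n\eta\sum_\alpha\Im g_n(\alpha+i\eta)$, Lemma \ref{l:1} gives
\begin{equation}\label{Echi}
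E_t\{\N[\chi]\}\le Cn\eta=C\log^{1/4}n .
\end{equation}
To express $\N[f]$ through $g_n$, observe that for real $v\ne0$
\begin{gather*}
\frac12\,\mathrm{sgn}\,v=\frac1\pi\arctan\frac v\delta+\frac1\pi\int_0^\delta\frac{v\,dy}{v^2+y^2},\\
\Big|\int_0^\eta\frac{v\,dy}{v^2+y^2}-\frac{\eta v}{v^2+\eta^2}\Big|
=\int_0^\eta\frac{|v|}{v^2+y^2}\,\frac{\eta^2-y^2}{v^2+\eta^2}\,dy\le\frac\pi2\,\frac{\eta^2}{v^2+\eta^2}.
\end{gather*}
Taking $v=\lambda-\alpha$ and using (\ref{chi}), we get
\[
f(\lambda)=k(\lambda)+\frac1\pi\Re\sum_\alpha\varepsilon_\alpha
\Big(\int_\eta^\delta\frac{dy}{\lambda-\alpha-iy}+\frac{\eta}{\lambda-\alpha-i\eta}\Big)+O(\chi(\lambda)),
\]
where $k(\lambda)=\pi^{-1}\sum_\alpha\varepsilon_\alpha\arctan((\lambda-\alpha)/\delta)$ is a fixed Lipschitz function.
By Lemma \ref{l:1} and (\ref{Echi}),
\[
E_t\{\N[f]\}=E_t\{\N[k]\}+\frac n\pi\Re\sum_\alpha\varepsilon_\alpha\int_\eta^\delta E_t\{g_n(\alpha+iy)\}dy+O(\log^{1/4}n).
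\]
Subtract the same relation with $t=0$, and apply (\ref{resp}) to $k$ and Lemma \ref{l:2} to the integrals. This yields
\[
D(t)=\frac{2t\log n}{\pi^2\beta}+o(\log^{1/2}n)+O\big(\sqrt{tD(t)}\big).
\]
As $\sqrt{tD(t)}\le1+|x_n||D(t)|$ and $x_n\to0$, it follows first that $D(t)=O(\log^{1/2}n)$, and then that the last term is
$O(1)$. Hence (\ref{logL}) equals
\[
\frac{x_n^2\log n}{\pi^2\beta}+o(1)=\frac{x^2}\beta+o(1)
\]
for both $f=f_+$ and $f=f_-$. Finally, $E\{e^{x_n\N[1_\Delta]}\}$ lies between the two numbers $E\{e^{x_n\N[f_\pm]}\}$, and
$x_nE\{\N[f_\pm-1_\Delta]\}=O(\log^{-1/4}n)$ by (\ref{chi}) and (\ref{Echi}). The theorem follows.

$\square$

\bigskip

\textit{Proof of Lemma \ref{l:1}.} Fix $z\in\Omega$ and consider the function
\[
\xi(\lambda)=\frac{L^2-\lambda^2}{(L^2-z^2)(\lambda-z)}=\frac1{\lambda-z}-\frac{\lambda+z}{L^2-z^2},
\]
which vanishes at $\pm L$. The definition of $U$ is made so that
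\[
n^2U=n\N[V'\xi]-\N[\xi']-\sum_{i\ne j}\frac{\xi(\lambda_i)-\xi(\lambda_j)}{\lambda_i-\lambda_j}.
\]
Let $p_t$ be the density of $E_t$. For any $\beta>0$ it is absolutely continuous in each variable, with integrable derivatives.
So for a smooth function $G$ of the eigenvalues the integral of $\sum_i\partial_i(\xi(\lambda_i)Gp_t)$ over $[-L,L]^n$ is zero,
where $\partial_i=\partial/\partial\lambda_i$. This is the loop equation
\begin{equation}\label{loop}
\frac{\beta n^2}2E_t\{UG\}=E_t\Big\{\Big(\big(1-\tfrac\beta2\big)\N[\xi']+t\N[f'\xi]\Big)G
+\sum_i\xi(\lambda_i)\partial_iG\Big\}.
\end{equation}
We apply it to $G=\overline U$. On $[-L,L]$ we have
\[
|\xi|\le\frac Cy,\qquad|\xi'(\lambda)|\le\frac C{|\lambda-z|^2},\qquad|\partial_iU|\le\frac{C(1+|g_n(z)|)}{n|\lambda_i-z|^2}.
\]
Together with (\ref{chi}) and the identity $\sum_i|\lambda_i-z|^{-2}=n\,\Im g_n(z)/y$, these bounds give
\begin{gather*}
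|\N[\xi']|\le\frac{Cn}y|g_n(z)|,\qquad|\N[f'\xi]|\le\frac{Cn}y\sum_\alpha|g_n(\alpha+i\eta)|,\\
\sum_i|\xi(\lambda_i)\partial_i\overline U|\le\frac C{y^2}(1+|g_n(z)|)^2 .
\end{gather*}
Set $M=1+\sup_{z\in\Omega}\|g_n(z)\|$, which is finite. Then (\ref{loop}) implies
\[
\|U\|^2\le\frac{CM}{ny}\|U\|+\frac{CM^2}{(ny)^2},\qquad\hbox{hence}\qquad\|U\|\le\frac{CM}{ny}.
\]
On the other hand, $V'$ and $R$ are bounded on $B$, so $|g_n|^2\le2|U|+C$. Since $ny\ge1$ on $\Omega$, we obtain
$(M-1)^2\le CM$. Thus $M\le C$, and both assertions follow.

$\square$

\bigskip

\textit{Proof of Lemma \ref{l:2}.} We first solve the quadratic equation $U=0$ with $R(z)$ replaced by its mean
$r_t(z)=E_t\{R(z)\}$. Theorem \ref{t:2} and (\ref{resp}) give, for $z\in B$,
\begin{equation}\label{R}
\|R(z)-r_t(z)\|\le C/n,\qquad n|r_t(z)-r_0(z)|\le C\sqrt{tD(t)}.
\end{equation}
Since $|D(t)|\le n$, the second bound and (\ref{LLN}) show that $r_t(z)\to r(z):=\int h_z(\lambda)\rho(\lambda)d\lambda$. The
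convergence is uniform on $B$ by equicontinuity.

Let $g(z)=\int(\lambda-z)^{-1}\rho(\lambda)d\lambda$. Letting $n\to\infty$ in Lemma \ref{l:1} with $t=0$ and $z$ fixed, we find
that $(g+V'/2)^2=(V')^2/4-r$. As $z=\alpha+iy\to\alpha$, the r.h.s. has a real limit, while
$\Im(g+V'/2)\to\pi\rho(\alpha)>0$. Consequently
\[
r(\alpha)-V'(\alpha)^2/4=\pi^2\rho^2(\alpha)>0.
\]
So, if $\delta$ is small enough, the principal square root $q_t=(r_t-(V')^2/4)^{1/2}$ is analytic on $B$ for large $n$, is
uniformly bounded there together with its derivative, and satisfies
\begin{equation}\label{q}
\Re q_t-|\Im V'|/2\ge c>0\quad\hbox{on }B,\qquad q_t(\alpha)\to\pi\rho(\alpha).
\end{equation}
Put $m_t=-V'/2+iq_t$ and $u=g_n-m_t$. Then
\begin{equation}\label{quad}
U=u(u+2iq_t)+(R-r_t).
\end{equation}
On $\Omega$ we have $\Im(u+2iq_t)=\Im g_n+\Im V'/2+\Re q_t\ge c$. Hence Lemma \ref{l:1} and (\ref{R}) give
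\begin{equation}\label{loc}
\|u(z)\|\le C/(ny),\qquad z\in\Omega.
\end{equation}

Next we compute the mean of $u$ at $z=\alpha+iy$, $\eta\le y\le\delta$. The circle of radius $y/2$ around $z$ lies in $\Omega$,
so Cauchy's estimate and (\ref{loc}) yield
\[
n^{-1}E_t\{\N[\xi']\}=-E_t\{u'(z)\}+O(1)=O\big(1+(ny^2)^{-1}\big).
\]
By (\ref{quad}), $2iq_tE_t\{u\}=E_t\{U\}-E_t\{u^2\}$. Using (\ref{loop}) with $G=1$ and (\ref{loc}), we get
\begin{equation}\label{mean}
nE_t\{u(z)\}=\frac{t}{i\beta q_t(z)}\,n^{-1}E_t\{\N[f'\xi]\}+O\big(1+(ny^2)^{-1}\big).
\end{equation}
The function $f'$ is supported in the $\eta$-neighborhoods of the two endpoints. In that of $\alpha$ we have
$\xi=i/y+O(1+\eta/y^2)$, and in the other one $\xi=O(1)$. Also $n^{-1}E_t\{\N[|f'|]\}\le C$ by (\ref{chi}) and (\ref{Echi}).
Therefore
\begin{equation}\label{main}
n^{-1}E_t\{\N[f'\xi]\}=\frac{i\varepsilon_\alpha}y\int\varphi_\alpha\,d\nu_n+O(1+\eta/y^2),
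\end{equation}
where $\nu_n$ is $(n\eta)^{-1}$ times the mean counting measure, under $E_t$, of the points $(\lambda_j-\alpha)/\eta$.

Take any sequence $t=t_n$ with $|t_n|\le|x_n|$. Since $n\eta\to\infty$, relations (\ref{loc}) and (\ref{q}) show that for every
fixed $\zeta$ in the upper half-plane
\[
\int\Im\frac1{v-\zeta}\,\nu_n(dv)=\Im E_t\{g_n(\alpha+\eta\zeta)\}\to\pi\rho(\alpha).
\]
The limit is the Poisson integral of the measure $\rho(\alpha)dv$. The measures $(1+v^2)^{-1}\nu_n(dv)$ have bounded mass, so
compactness and the uniqueness of the Herglotz representation imply that $\nu_n\to\rho(\alpha)dv$ vaguely. Thus
$\int\varphi_\alpha d\nu_n\to\rho(\alpha)$, uniformly in $t$.

Now substitute (\ref{main}) in (\ref{mean}), and use $q_t(z)=q_t(\alpha)+O(y)$ and (\ref{q}). We obtain
\[
nE_t\{u(\alpha+iy)\}=\frac{\varepsilon_\alpha t}{\pi\beta y}\,(1+o(1))+O(1+\eta/y^2),
\]
where the $o(1)$ does not depend on $y$. Since $\log(\delta/\eta)=(1+o(1))\log n$ and $t\log n=O(\log^{1/2}n)$, integration gives
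\[
n\int_\eta^\delta E_t\{u(\alpha+iy)\}dy=\varepsilon_\alpha\frac{t\log n}{\pi\beta}+o(\log^{1/2}n).
\]
It remains to subtract the same relation with $t=0$. We have $g_n=u+m_t$, and by (\ref{q}) and (\ref{R})
\[
n|m_t-m_0|=\frac{n|r_t-r_0|}{|q_t+q_0|}\le C\sqrt{tD(t)},
\]
which completes the proof.

$\square$

\end{document}
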